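\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[top=1.2in,bottom=1.2in,left=1.1in,right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zs}{\mathbb{Z}^2}
\newcommand{\vect}[1]{\overrightarrow{#1}}
\newcommand{\cE}{\overline{E}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\bound}{\mathcal{B}}

\title{A short proof of the pumping lemma for non-cooperative self-assembly,
with a polynomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the pumping lemma of Meunier and Regnault
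for tile assembly at temperature~1: if a path grows far enough from the seed and
appears in every terminal assembly, then one of its segments can be repeated
forever.

Earlier proofs search for this segment by an algorithm or an induction. We find it
by one extremal choice on the eastern boundary of a union of translated curves. The
only outside tool is the Jordan curve theorem.

The proof also gives a better constant. For a tile set $T$ and a seed $\sigma$, a
distance of $O(|T|^8+|T|^6|\sigma|)$ is enough, whereas the previous bound, due to
Meunier, Regnault and Woods (STOC 2020), is exponential in $|T|$.
\end{abstract}

\section{Introduction}

How large a structure can be built reliably from a few kinds of parts, when each
part sees only its neighbors? Winfree's abstract Tile Assembly
Model~\cite{Winf98,RotWin00} makes this question precise. Square tiles carry glues
on their sides, and attach one at a time to a growing assembly that starts from a
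\emph{seed}. If a tile can be required to match two neighbors at once, the model
simulates Turing machines, and a few tile types can control very large shapes.

\paragraph{Temperature 1}
In the \emph{non-cooperative} model, one matching side is always enough. Each path
of tiles then grows on its own, like a run of a finite automaton, and it is tempting
to repeat the segment between two tiles of the same type. The difficulty is that
the repetitions may crash into what has already been built. Such collisions are
enough to simulate Turing machines in three dimensions~\cite{CFS11}, so a pumping
argument has to use planarity.

\paragraph{Relation to other works}
Doty, Patitz and Summers~\cite{DPS11} conjectured a pumping property for systems
with a single terminal assembly. The theorem proved here, about paths that start at
the seed of an arbitrary system, is due to Meunier and Regnault~\cite{MR13}. Their
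argument involves a pumping algorithm, U-turns, stake paths, a reset lemma and the
window movie lemma.

The closest work, and the simplest earlier proof that we know, is that of Meunier,
Regnault and Woods~\cite{MRW20}. They show that a path containing a configuration
called a \emph{shield} is pumpable or fragile, by a long chain of claims followed
by an induction. They then find a shield in every path of width or height at least
$(8|T|)^{4|T|+1}(5|\sigma|+6)$. They ask how to reduce the gap between this bound
and the lower bound of order $|T|\log|T|$ from~\cite{MR19}. For systems with a
single terminal assembly, Durand-Lose, Hoogeboom and Jonoska~\cite{DHJ19} find an
ultimately periodic path when that assembly is infinite, and Ivanov and
Regnault~\cite{IR26} bound its width and height linearly when it is finite.

We keep the two-part plan of~\cite{MRW20}, and borrow several ideas, all proved
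again below. Visibility comes from~\cite{MR13,MW17}. Our shields are those
of~\cite{MRW20}, with tiles in place of glues. Lemma~\ref{lem:agree} is the
right-priority argument of~\cite{MW17,MRW20}, which is also the ``co-growth''
of~\cite{DHJ19}. Section~\ref{sec:initial} adapts the analysis of spans
in~\cite{MRW20}. Finally, Lemma~\ref{lem:envelope} is a grid version of a classical
fact on intersections of Jordan domains, and studying the boundary of an
intersection of iterates is an old device in plane dynamics~\cite{Ker28}.

Two steps are new. Lemma~\ref{lem:segment} produces the segment to be pumped
directly, so that we need no induction, no dominating tiles, and no analysis of
left and right turns. The count in Section~\ref{sec:conc} makes the bound
polynomial.

\subsection{Main result}

Let $|\sigma|$ be the number of tiles of the seed, and let
\[
  \bound=(2|T|+1)^8+(2|T|+1)^6\,|\sigma| .
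\]

\begin{theorem}\label{thm:main}
Let $\mathcal T=(T,\sigma,1)$ be a tile assembly system whose seed is finite and
connected, and let $P$ be a producible path. If $\sigma\cup P$ meets at least
$\bound$ columns or at least $\bound$ rows, then $P$ is pumpable or fragile.

In particular, if $P$ appears in all terminal assemblies and reaches Manhattan
distance more than $2\bound$ from $\sigma$, then $P$ is pumpable.
\end{theorem}

The second statement is the main theorem of~\cite{MR13}, with an explicit constant.
As in~\cite{MRW20}, the repeated segment is a segment of $P$ itself, and the
resulting infinite path is self-avoiding.

\section{Definitions and basic properties}\label{sec:defs}

We draw the grid graph of $\zs$ in the plane, with unit segments as edges, and we
identify its subgraphs with their drawings. Two subgraphs that meet have a common
vertex.

\subsection{The abstract Tile Assembly Model}

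A \emph{tile type} is a unit square with a glue on each side; a glue has a label
and a nonnegative integer strength. A \emph{tile} is a position in $\zs$ together
with a type from a finite set $T$. Two adjacent tiles \emph{interact} if their
facing glues are equal and of positive strength. An \emph{assembly} is a set of
tiles whose positions are distinct and induce a connected subgraph of the grid.

A system $\mathcal T=(T,\sigma,1)$ starts from a finite assembly $\sigma$, the
\emph{seed}. At each step, a tile may be added at an empty position if it interacts
with a tile already present. The assemblies obtained in finitely or infinitely many
steps are \emph{producible}. Those to which no tile can be added are
\emph{terminal}. Every producible assembly extends to a terminal one.

\subsection{Pumpable paths and fragile paths}

A \emph{path} is a finite or infinite sequence $P=P_1P_2\ldots$ of tiles at
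distinct positions, in which consecutive tiles interact. We write $P_{[i,j]}$ for
$P_i\ldots P_j$, and $P+v$ for the translation of $P$ by a vector $v$. When only
geometry is involved, $P_i$ also denotes the position of that tile. A path is
\emph{producible} if it avoids $\sigma$ and $P_1$ interacts with a tile of
$\sigma$. The assembly $\sigma\cup P$ is then producible.

A producible path $P$ is \emph{pumpable} if there are $a<b$ such that $P_a$ and
$P_b$ have the same type and, with $v=\vect{P_aP_b}$, the sequence
\begin{equation}\label{eq:pumping}
  P_{[1,b]}\ (P_{[a+1,b]}+v)\ (P_{[a+1,b]}+2v)\ \cdots
\end{equation}
is a producible path. It is \emph{fragile} if some terminal assembly does not
contain it. This is the case as soon as another producible path \emph{conflicts}
with $P$, that is, places a different type at a position of $P$.

If a prefix of $P$ is pumpable or fragile, then so is $P$. Both properties are
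preserved when the whole system, glues included, is rotated or reflected.

\begin{remark}
The conventions of~\cite{MR13} also let a path revisit a position or run through
the seed. This affects only the constant. A walk that revisits a position is
trivially pumpable in the sense of~\cite{MR13}, with vector zero. A self-avoiding
path that starts in the seed consists of seed tiles and at most $|\sigma|$
excursions. Each excursion is a producible path for the seed enlarged by the
earlier excursions, and if it is pumpable or fragile for that seed, then so is the
whole path for $\sigma$. Otherwise, Theorem~\ref{thm:main} bounds the excursions
one after the other.
\end{remark}

\subsection{Cutting the plane}

A \emph{cut} is a bi-infinite simple path of the grid that comes from the south
along a vertical ray and leaves to the north along a vertical ray. Its points are
ordered in this direction, and $c[p,q]$ is the part of a cut $c$ from $p$ to $q$.

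By the Jordan curve theorem, the complement of $c$ has two connected components,
each with boundary $c$. The \emph{east side} $E(c)$ contains all points far enough
to the east, and the \emph{west side} $W(c)$ contains all points far enough to the
west. We write $\cE(c)=E(c)\cup c$. A connected set that avoids $c$ lies on one
side of it. Hence, for any two cuts $c$ and $d$,
\begin{equation}\label{eq:east}
  \text{if $E(d)$ avoids $c$, then $E(d)\subseteq E(c)$ and $d\subseteq\cE(c)$.}
\end{equation}
We need two standard facts about cuts.

\begin{lemma}\label{lem:order}
If $c$ and $d$ are cuts with $d\subseteq\cE(c)$, then their common points appear in
the same order on both.
\end{lemma}
\begin{proof}
Suppose that $p$ precedes $q$ on $c$, and $q$ precedes $p$ on $d$. Take a closed
rectangle whose interior contains $p$, $q$, and all of $c$ and $d$ except tails of
their vertical rays. Its intersection with $\cE(c)$ is a closed disc. Let $f$ and
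$g$ be the points where $d$ enters and leaves the rectangle. The boundary of the
disc visits $f,p,q,g$ in this cyclic order. Thus $d[f,q]$ and $d[p,g]$ are disjoint
arcs of the disc whose endpoints alternate on its boundary, which the Jordan curve
theorem forbids.
\end{proof}

\begin{lemma}\label{lem:envelope}
If $U$ is a union of finitely many cuts, there is a cut $e\subseteq U$ such that
$E(e)$ avoids $U$. We call it the \emph{envelope} of $U$.
\end{lemma}
\begin{proof}
Outside a large rectangle, $U$ consists of finitely many vertical rays, so $U$
contains only finitely many cuts. Among them, choose $e$ with $E(e)$ minimal for
inclusion.

Suppose that one of the given cuts has a point in $E(e)$. Follow it from that point
in both directions, until it meets $e$ or forever. Substitute this detour for the
part of $e$ between its two ends, an infinite end of the detour replacing the
corresponding end of $e$. The result is a cut $e'\subseteq U$ that avoids $W(e)$.
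Hence $W(e)\subseteq W(e')$, and taking closures and complements gives
$E(e')\subseteq E(e)$. The inclusion is strict, since $e'$ has a point in $E(e)$.
This contradicts the choice of $e$.
\end{proof}

\subsection{Visibility}

Let $P=P_{[1,k]}$ be a producible path. A tile $P_i$ is \emph{visible from the
south} if no tile of $\sigma\cup P$ is strictly below it in its column. We then
write $l_i$ for the vertical ray going south from $P_i$. Visibility from the north,
and the ray $l^i$ going north from $P_i$, are defined symmetrically. A visible tile
remains visible in every prefix that contains it.

If $P_i$ is visible from the south and the last tile $P_k$ is visible from the
north, then following $l_i$, $P_{[i,k]}$ and $l^k$ gives a cut, which we call
$c_i$.

\begin{lemma}\label{lem:past}
Suppose that $P_k$ is visible from the north, and that $P_h$ and $P_i$ are visible
from the south, with $h<i$. If $P_h$ is in a column west of $P_i$, then
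$\sigma\cup P_{[1,i-1]}\cup l_h\subseteq W(c_i)$. If it is in a column east of
$P_i$, this set lies in $E(c_i)$.
\end{lemma}
\begin{proof}
The set is connected. It avoids $c_i$, because $P$ is self-avoiding and avoids
$\sigma$, and because the three tiles are visible. It therefore lies on the same
side of $c_i$ as the far end of $l_h$. Far to the south, $c_i$ consists of $l_i$
alone.
\end{proof}

A column is \emph{free} if it meets $P$ but not $\sigma$. For a free column $x$,
let $\lo(x)$ and $\hi(x)$ be the indices of its lowest and highest tiles. These
tiles are visible from the south and from the north, respectively.

\begin{corollary}\label{cor:valley}
Suppose that $P_k$ is visible from the north. Then, from west to east over the free
columns, $\lo$ strictly decreases until its minimum and strictly increases
afterwards.
\end{corollary}
\begin{proof}
Since $\sigma$ lies on only one side of $c_i$, Lemma~\ref{lem:past} shows that the
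tiles visible from the south that precede $P_i$ are all west of $P_i$, or all east
of it. Let $\lo$ be minimal at $x_0$. If $x_0<x<x'$ or $x'<x<x_0$, then
$\lo(x_0)<\lo(x)$ therefore rules out $\lo(x')<\lo(x)$.
\end{proof}

\section{Roadmap of this paper}

\paragraph{Breaking or pumping}
In Section~\ref{sec:shield}, we take two tiles $P_i$ and $P_j$ of the same type,
both visible from the south, and set $v=\vect{P_iP_j}$. We superimpose the cut
$c_i$ and all its translations by $-v,-2v,\ldots$, and consider the envelope
$\gamma$ of this union (Figure~\ref{fig:proof}). Let $z$ be the last vertex of
$\gamma$ such that $z+v$ appears later on $\gamma$. The part of $\gamma$ from $z$
to $z+v$ turns out to be a segment of $P$, whose repetitions stay east of $c_i$. If
its two ends have the same type, we can pump it. If they do not, we can block $P$.

\paragraph{Counting columns}
This argument needs one more hypothesis, which compares the top of $P$ with its
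translation by $v$. In a path that is neither pumpable nor fragile, that hypothesis
must always fail, and each failure is an inequality between the heights of some
tiles. Section~\ref{sec:initial} collects these inequalities, and
Section~\ref{sec:conc} shows that they cannot all hold in a wide path.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62,line join=round]
  \draw[line width=7pt,gray!30]
    (2,-1.6)--(2,1)--(3,1)--(3,0)--(5,0)--(5,1)--(7,1)--(7,0)--(9,0)--(9,2)
    --(10,2)--(10,5.6);
  \draw[blue,dashed]
    (-2,-1.6)--(-2,1)--(-1,1)--(-1,3)--(1,3)--(1,1)--(3,1)--(3,0)--(5,0)
    --(5,2)--(6,2)--(6,5.6);
  \draw (2,1)--(2,-1.6);
  \draw (10,4)--(10,5.6);
  \draw[very thick]
    (0,2)--(1,2)--(1,1)--(3,1)--(3,3)--(5,3)--(5,1)--(7,1)--(7,0)--(9,0)--(9,2)
    --(10,2)--(10,4);
  \draw[line width=2pt,red] (5,1)--(7,1)--(7,0)--(9,0)--(9,1);
  \draw[very thick,red,dotted,->]
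    (9,1)--(11,1)--(11,0)--(13,0)--(13,1)--(15,1)--(15,0)--(16.5,0);
  \fill (-0.25,1.75) rectangle (0.25,2.25);
  \foreach \p in {(2,1),(5,1),(6,1),(9,1),(10,4)} \fill \p circle (0.14);
  \node[below] at (0,1.75) {$\sigma$};
  \node[above] at (2,1.1) {$P_i$};
  \node[below] at (6,0.85) {$P_j$};
  \node[right] at (10.15,4) {$P_k$};
  \node[left] at (4.9,1) {$z$};
  \node[left] at (8.95,1.2) {$z+v$};
  \node[left] at (1.85,-1) {$l_i$};
  \node[right] at (10.15,5.2) {$l^k$};
  \node[below] at (4,-0.15) {$\gamma$};
  \node[left,blue] at (6,5) {$c_i-v$};
\end{tikzpicture}
\caption{The path $P$ (thick), the first translation of $c_i$ (dashed) and the
envelope $\gamma$ (gray). The segment from $z$ to $z+v$ is in red, and its
repetitions are dotted.}
\label{fig:proof}
\end{figure}

\section{Paths with shields are fragile or pumpable}\label{sec:shield}

\subsection{A cut and its translations}

Our main lemma does not involve tiles.

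\begin{lemma}\label{lem:segment}
Let $c$ be a cut, and let $v\in\zs$ have positive abscissa. Suppose that $g+v\in c$
for some vertex $g$ of the initial vertical ray of $c$, and let
$U=\bigcup_{n\geq0}(c-nv)$. Then $c$ has a vertex $z$ such that:
\begin{enumerate}
\item $z+v$ is on $c$, after $z$;
\item $p+nv\in E(c)$ for every vertex $p\neq z$ of $c[z,z+v]$ and every $n\geq1$;
\item $z\in\cE(d)$ for every cut $d\subseteq U$.
\end{enumerate}
\end{lemma}
\begin{proof}
All but finitely many of the cuts $c-nv$ lie in $W(c)$. Let $\gamma$ be the
envelope of the others, which include $c$. By~\eqref{eq:east},
$E(\gamma)\subseteq E(c)$, so $E(\gamma)$ avoids the whole of $U$. It follows that
$E(\gamma)+v$ avoids $U+v$, which contains $U$ and hence $\gamma$.
By~\eqref{eq:east} again,
\[
  E(\gamma)+v\subseteq E(\gamma)
  \qquad\text{and}\qquad
  \gamma+v\subseteq\cE(\gamma).
\]

Call a vertex $p$ of $\gamma$ a \emph{contact} if $p+v\in\gamma$, and a
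\emph{forward contact} if moreover $p+v$ comes after $p$ on $\gamma$. There are
finitely many contacts, since $\gamma$ and $\gamma+v$ run in different columns far
to the north and far to the south. If a vertex $p$ of $\gamma$ is not a contact,
then $p+v\in E(\gamma)$, and so
\begin{equation}\label{eq:noncontact}
  p+nv\in E(\gamma)\subseteq E(c)\qquad\text{for all }n\geq1 .
\end{equation}
Such a vertex is on none of the cuts $c-nv$ with $n\geq1$. Therefore \emph{both
edges of $\gamma$ at a vertex that is not a contact are edges of $c$}.

In particular, $\gamma$ follows the initial ray of $c$ until its first contact. It
meets this contact at $g$ at the latest, because $g+v\in c$ is not in $E(c)$. The
first contact is forward, since the part of $\gamma$ before it stays in a single
column. So forward contacts exist. Let $z$ be the last one.

We claim that no vertex $p\neq z$ of $\gamma[z,z+v]$ is a contact. Otherwise, $z+v$
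and $p+v$ would be common points of $\gamma+v$ and $\gamma$. They appear in this
order on $\gamma+v$, hence also on $\gamma$ by Lemma~\ref{lem:order}. Then $p+v$
would come after $z+v$, and so after $p$. This would make $p$ a forward contact
later than $z$.

Every edge of $\gamma[z,z+v]$ is thus an edge of $c$. Since
$\gamma\subseteq\cE(c)$, Lemma~\ref{lem:order} shows that $z$ precedes $z+v$ on
$c$, and that $\gamma[z,z+v]=c[z,z+v]$. This is item~1, and item~2
is~\eqref{eq:noncontact}. Item~3 follows from~\eqref{eq:east}, because $z\in\gamma$
and $E(\gamma)$ avoids $U$.
\end{proof}

\subsection{Shields and conflicts}

\begin{definition}\label{def:shield}
Let $P$ be a producible path, let $i<j\leq k$ be indices of $P$, and let
$v=\vect{P_iP_j}$. The triple $(i,j,k)$ is a \emph{shield} if the following holds
in the prefix $P_{[1,k]}$:
\begin{enumerate}
\item $P_i$ and $P_j$ have the same type and are visible from the south, and $P_k$
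  is visible from the north;
\item $P_j$ is in a column east of $P_i$, and some tile $P_h$ with $h<i$, visible
  from the south, is in a column west of $P_i$;
\item no tile of $P_{[1,k]}$ is strictly above $P_k-v$ in its column.
\end{enumerate}
\end{definition}

For the rest of this section, we fix a shield and assume that $P=P_{[1,k]}$. By
Lemma~\ref{lem:past},
\begin{equation}\label{eq:past}
  \sigma\cup P_{[1,i-1]}\subseteq W(c_i)
  \qquad\text{and}\qquad
  \sigma\cup P_{[1,j-1]}\cup l_i\subseteq W(c_j).
\end{equation}
Let $A=P_{[i,k]}$ and $B=P_{[j,k]}-v$. Both paths start with the tile $P_i$. The
cut $c_i$ consists of $l_i$, $A$ and $l^k$, and the cut $d=c_j-v$ consists of
$l_i$, $B$ and $l^k-v$. Let $e$ be the envelope of $c_i\cup d$. It lies in
$\cE(c_i)\cap\cE(d)$ by~\eqref{eq:east}, and it starts with $l_i$, as both cuts do.

\begin{lemma}\label{lem:agree}
If $A$ and $B$ place different types at some vertex of $e$, then $P$ is fragile.
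\end{lemma}
\begin{proof}
Let $q$ be the first such vertex of $e$. It comes after $P_i$. By
Lemma~\ref{lem:order}, $e[P_i,q]$ contains no point that comes after $q$ on $c_i$
or on $d$. It therefore uses no edge of $l^k$ or of $l^k-v$, and all its edges are
edges of $A$ or of $B$.

At each vertex of $e[P_i,q]$ before $q$, put the tile of $A$ or of $B$; if both
have a tile there, it is the same one. At $q$, put the tile of $B$ if the last edge
is an edge of $B$, and the tile of $A$ otherwise. Consecutive tiles interact, so we
obtain a path $R$ that starts with $P_i$. Moreover, $R\subseteq\cE(c_i)$ and
$R+v\subseteq\cE(c_j)$. By~\eqref{eq:past}, both
\[
  P_{[1,i-1]}\,R \qquad\text{and}\qquad P_{[1,j-1]}\,(R+v)
\]
are producible paths. If $R$ ends with the tile of $B$, the first one conflicts
with $P$ at $q$. If $R$ ends with the tile of $A$, the second one conflicts with
$P$ at $q+v$.
\end{proof}

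\subsection{The Shield Lemma}

\begin{lemma}\label{lem:shield}
A producible path that has a shield is pumpable or fragile.
\end{lemma}
\begin{proof}
Keep the notation above, and suppose that $P$ is not fragile. Apply
Lemma~\ref{lem:segment} to $c_i$ and $v$, with $g=P_i$, to get a vertex $z$. Since
$d\subseteq l_i\cup(c_i-v)$, both $d$ and $e$ are contained in the set $U$ of that
lemma. Hence $z\in\cE(d)$ and $z\in\cE(e)$. As $z$ is on $c_i$, which avoids
$E(e)$, we have $z\in e$.

We next check that $z$ and $z+v$ are positions of $P$. We have $z+v\in\cE(c_j)$,
whereas the vertices of $c_i$ before $P_j$ are in $W(c_j)$ by~\eqref{eq:past}. So
$z+v$ is on $P_{[j,k]}$ or on $l^k$. In particular, $z+v$ is not strictly below
$P_j$ on $l_j$, so $z$ is not strictly below $P_i$ on $l_i$. Nor is $z$ on $l^k$,
because $z+v$ comes later on $c_i$ and is in another column. Thus $z$ is the
position of a tile $P_a$ with $a\geq i$. By condition~3 of the shield, $z+v$ is not
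strictly above $P_k$ on $l^k$. So $z+v$ is the position of a tile $P_b$, with
$b\geq j$ and $b>a$.

The tiles of $A$ and $B$ at $z$ are $P_a$ and $P_b-v$. By Lemma~\ref{lem:agree},
they have the same type. Consecutive tiles of the sequence~\eqref{eq:pumping}
therefore interact. By item~2 of Lemma~\ref{lem:segment}, the copies
$P_{[a+1,b]}+nv$ with $n\geq1$ lie in $E(c_i)$. They avoid $\sigma\cup P$, which
lies in $W(c_i)\cup c_i$. In particular they avoid $P_{[a+1,b]}$, and so, by
translation, they avoid each other. Hence~\eqref{eq:pumping} is a producible path.
\end{proof}

\section{Constraints on paths without shields}\label{sec:initial}

Call a finite producible path \emph{stubborn} if it is neither pumpable nor
fragile. Its prefixes are stubborn too. By Lemma~\ref{lem:shield}, it has no
shield, even after a rotation or a reflection. Throughout the rest of the paper,
\[
  t=|T|,\qquad s=|\sigma|,\qquad K=2t+1,\qquad r=s+t+1 .
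\]

The \emph{width} and \emph{height} of a path $P$ are the numbers of columns and
rows that meet $\sigma\cup P$. We say that $P$ is \emph{eastbound} if its last tile
is strictly east of all other tiles of $\sigma\cup P$; that tile is then visible
from both the north and the south. If a path has width more than $s$, its shortest
prefix of the same width is eastbound, up to a reflection.

Except in Lemma~\ref{lem:flat}, $P$ is now a stubborn eastbound path of width $w$.
We number the columns of $\sigma\cup P$ from $1$ to $w$, from west to east. A
column is \emph{regular} if it is free and has at least $t+1$ free columns to its
west. At most $r$ columns are not regular.

\subsection{Regular columns}

\begin{lemma}\label{lem:regular}
The functions $\lo$ and $\hi$ attain their minima west of all regular columns, and
are strictly increasing over the regular columns.
\end{lemma}
\begin{proof}
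By symmetry, we only treat $\lo$. Let it be minimal at $x_0$, and suppose that
$t+1$ free columns lie west of $x_0$. Two of them, $x'<x$, have lowest tiles of the
same type. By Corollary~\ref{cor:valley}, $\lo(x_0)<\lo(x)<\lo(x')$. Let $P_k$ be
the last tile of $P$, and let $v$ be the vector from $P_{\lo(x)}$ to $P_{\lo(x')}$.
The point $P_k-v$ is east of column $w$, so no tile is above it. After exchanging
east and west, $(\lo(x),\lo(x'),k)$ is a shield, which is impossible.

So $x_0$ is one of the first $t+1$ free columns, and Corollary~\ref{cor:valley}
gives the rest.
\end{proof}

For a free column $x$, let $y^-(x)$ and $y^+(x)$ be the ordinates of its lowest and
highest tiles. Its \emph{span} is $H(x)=y^+(x)-y^-(x)$.

\begin{lemma}\label{lem:slopes}
Let $x<x'$ be regular columns, let $\delta=x'-x$, and let $\xi$ and $\xi-\delta$ be
free columns.
\begin{enumerate}
\item If the lowest tiles of $x$ and $x'$ have the same type and
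  $\hi(\xi)\geq\lo(x')$, then
  \[ y^+(\xi)-y^+(\xi-\delta)<y^-(x')-y^-(x). \]
\item If the highest tiles of $x$ and $x'$ have the same type and
  $\lo(\xi)\geq\hi(x')$, then
  \[ y^-(\xi)-y^-(\xi-\delta)>y^+(x')-y^+(x). \]
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, Lemma~\ref{lem:regular} shows that $(\lo(x),\lo(x'),\hi(\xi))$
satisfies conditions~1 and~2 of a shield, with $v=(\delta,\,y^-(x')-y^-(x))$. So
condition~3 fails: column $\xi-\delta$ has a tile strictly above $P_{\hi(\xi)}-v$.
This is the stated inequality. The second case follows by exchanging north and
south.
\end{proof}

We give each regular column $x$ one of $2t$ \emph{colors}. If $\lo(x)\leq\hi(x)$,
its color is the word ``low'' together with the type of its lowest tile. Otherwise,
it is the word ``high'' together with the type of its highest tile.

\begin{corollary}\label{cor:colors}
If two regular columns $x<x'$ have the same color, then $H(x')<H(x)$.
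\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:slopes} with $\xi=x'$, using item~1 for a low color and item~2
for a high color.
\end{proof}

\subsection{Flat paths and early columns}

\begin{lemma}\label{lem:flat}
Let $X\geq r$ be an integer. Every stubborn path of height at most $X$ has width at
most $KX$. The same holds with width and height exchanged.
\end{lemma}
\begin{proof}
We may assume that the width exceeds $s$ and, after taking a prefix and reflecting,
that the path is eastbound. Spans take at most $X$ values, so by
Corollary~\ref{cor:colors} each color is used at most $X$ times. The width is
therefore at most $2tX+r\leq KX$. The second statement follows by rotation.
\end{proof}

\begin{lemma}\label{lem:early}
Let $X\geq r$ be an integer, let $x\leq X$ be a regular column, and let
$k=\max(\lo(x),\hi(x))$. Then $\sigma\cup P_{[1,k]}$ lies strictly west of column
$KX$, and $H(x)<K^2X$.
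\end{lemma}
\begin{proof}
By symmetry, assume that $k=\hi(x)$. The last tile of $P'=P_{[1,k]}$ is then
visible from the north. Let $\lo'$ be the function $\lo$ of the path $P'$. By
Lemma~\ref{lem:regular}, some free column $x_0<x$ has $\lo(x_0)<\lo(x)\leq k$.
These two lowest tiles belong to $P'$, so $\lo'(x_0)<\lo'(x)$. By
Corollary~\ref{cor:valley}, $\lo'$ is strictly increasing from column $x$ onwards.

Consider the free columns of $P'$ from $x$ onwards, and suppose that there are more
than $tx$ of them. Then $x+1$ of them have lowest tiles of the same type in $P'$,
and two of these, $\xi<\xi'$, satisfy $\xi'-\xi\geq x$. The triple
$(\lo'(\xi),\lo'(\xi'),k)$ is a shield. Indeed, condition~1 is clear, condition~2
holds with $h=\lo'(x_0)$, and condition~3 holds because $P_k-v$ is in column
$x-(\xi'-\xi)\leq0$, where there is no tile.

So there are at most $tx$ such columns. Since $\sigma\cup P'$ is connected and
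$\sigma$ meets at most $s$ columns, $\sigma\cup P'$ does not go beyond column
$x-1+tx+s<(t+2)X\leq KX$. By Lemma~\ref{lem:flat}, the height of $P'$ is at most
$K^2X$. Both the lowest and the highest tile of column $x$ are in $P'$, so
$H(x)<K^2X$.
\end{proof}

\section{Conclusion of the proof}\label{sec:conc}

Along a suitable arithmetic progression of columns, we show that the span can only
increase by bounded steps. It can also set only $2t$ records, one for each color.
It is therefore bounded, and this bounds the number of columns.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=K^2+s$, so that $\bound=K^6X$. Suppose that the first statement fails. After
taking a prefix, rotating and reflecting, we have a stubborn eastbound path $P$ of
width $w\geq K^6X$.

Since $X\geq r+2t^2+1$, at least $2t^2+1$ of the first $X$ columns are regular.
They form at most two intervals, because the columns of $\sigma$ are consecutive.
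So there are $t^2+1$ consecutive regular columns among them. By the pigeonhole
principle, two of these, $x<x'\leq X$, have lowest tiles of the same type and also
highest tiles of the same type. Let $\delta=x'-x\leq t^2$.

Let $\xi_m=KX+m\delta$, and let $\xi_0,\ldots,\xi_{N-1}$ be the terms of this
progression that are at most $w$. By Lemma~\ref{lem:early} applied to $x'$, these
columns contain no tile of $\sigma$, and all their tiles come after both
$P_{\lo(x')}$ and $P_{\hi(x')}$. Being free and east of $x'$, they are regular.
Both items of Lemma~\ref{lem:slopes} thus apply to $\xi=\xi_m$ for $1\leq m<N$.
Subtracting the two inequalities, and bounding $H(x)$ by Lemma~\ref{lem:early}, we
get
\begin{equation}\label{eq:step}
  H(\xi_m)-H(\xi_{m-1})<H(x)-H(x')<K^2X .
\end{equation}
Lemma~\ref{lem:early}, with $KX$ in place of $X$, also gives $H(\xi_0)<K^3X$.

Call $m$ a \emph{record} if $H(\xi_m)>H(\xi_{m'})$ for all $m'<m$. By
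Corollary~\ref{cor:colors}, different records have different colors, so there are
at most $2t$ of them. By~\eqref{eq:step}, the span at each record exceeds the span
at the previous record by less than $K^2X$. Hence, for all $m<N$,
\[
  H(\xi_m)<K^3X+2tK^2X<2K^3X .
\]
Columns of the same color have different spans, so $N\leq 2t\cdot2K^3X$. Since
$4t^3<K^3/2$, we conclude that
\[
  w<KX+N\delta\leq KX+4t^3K^3X<K^6X ,
\]
a contradiction. This proves the first statement.

For the second, a tile at Manhattan distance more than $2\bound$ from $\sigma$ is
more than $\bound$ columns or more than $\bound$ rows away from any given tile of
$\sigma$. So $P$ is pumpable or fragile, and a path that appears in all terminal
assemblies is not fragile.
\end{proof}

\end{document}
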